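\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}

\begin{document}

\title{Exact asymptotics of full density distributions across delocalization-localization transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The occupation distance measures how far the site densities of a many-body eigenstate lie from integers. It has been proposed, on numerical grounds, as a probe of localization transitions. We study it analytically at half filling. Throughout the metallic phase of the Aubry-Andr\'e model, we derive the limiting density distribution, prove the $L^{-1/2}$ law, and obtain its exact amplitude. We also prove that the occupation distance locates this transition exactly. In the three-dimensional Anderson model, it signals localization at every disorder strength, and we give a block version that measures the fraction of localized states. For interacting fermions with random disorder, we prove that the density distribution does not narrow exponentially. At infinite temperature its width is at least an explicit constant times $1/L$, for each individual level. At finite temperature the width stays finite, and for the weakly disordered Heisenberg chain this includes the middle of the spectrum. No assumption about thermalization is made.
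\end{abstract}

\maketitle

\section{Introduction}

Random and quasiperiodic potentials can localize quantum particles \cite{Anderson,AA}, and localization may survive interactions \cite{Basko}. Both situations have been realized with ultracold atoms \cite{Roati,Schreiber}. The fate of many-body localization (MBL) in large systems is still debated \cite{Sierant,Huveneers}, and most of the evidence comes from extrapolating small-system data. Such extrapolations require knowing how the chosen indicator behaves deep inside each phase.

One simple indicator is the occupation distance \cite{Hopjan20},
\begin{equation}
\delta n_i=\min(n_i,1-n_i),\qquad n_i=\langle\Psi|c_i^\dagger c_i|\Psi\rangle ,
\end{equation}
where $|\Psi\rangle$ is a many-body eigenstate. At half filling, the corresponding order parameter is
\begin{equation}
\Delta=\tfrac12-\overline{\delta n_i}=\overline{|n_i-\tfrac12|}.
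\end{equation}
The bar averages over sites, eigenstates and disorder. Hopjan, Orso, and Heidrich-Meisner \cite{HOH} found numerically that $\Delta\sim L^{-0.5}$ in the metallic phase of the Aubry-Andr\'e model (AAM). They also reported a power-law decay in the metallic phase of the three-dimensional Anderson model (3AM), and an exponential decay for delocalized interacting fermions. The latter motivated a Kosterlitz-Thouless (KT) scaling ansatz.

Several other works bear on these findings. For quadratic models, algebraically small eigenstate fluctuations have been derived from single-particle eigenstate thermalization and observed numerically in the AAM \cite{Lydzba23,Lydzba24}. The sharp decay of the return probability of the infinite Aubry-Andr\'e chain is known \cite{WangZhou}, but it does not resolve the eigenstates of a finite ring. Numerical work indicates that a mobility edge leaves finite fluctuations \cite{Li,HV}, a possibility also raised in Ref.~\cite{HOH}. For interacting chains, the local density contains an energy-dependent background \cite{Luitz,Aramthottil}. Aramthottil \emph{et al.} \cite{Aramthottil} showed numerically that this background can mimic nonergodicity, and reported exponential narrowing once eigenstates are taken at the mean energy. Huang \cite{Huang} proved an inverse-volume lower bound on finite-size corrections to eigenstate expectation values, for translation-invariant systems and on average over the spectrum.

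In this work, we replace the extrapolations by theorems. First, we obtain the full limiting density distribution in the entire metallic phase of the AAM, and prove that $\Delta$ vanishes as $L\to\infty$ if and only if $W\le 2J$. Second, we prove that $\Delta$ does not vanish at any disorder in the 3AM, and we give a replacement. Third, we prove that the exponential law fails for interacting fermions, even at the mean energy. The proofs are given in the appendices.

\section{Models}

Throughout, $L$ is even, the boundary conditions are periodic, the filling is $1/2$, and $J,W>0$. The noninteracting Hamiltonian on $\Omega=L^d$ sites is
\begin{equation}
H=-J\sum_{\langle ij\rangle}(c_i^\dagger c_j+{\rm h.c.})+\sum_i\epsilon_i c_i^\dagger c_i .
\end{equation}
In the 3AM, the $\epsilon_i$ are independent and uniform in $[-W/2,W/2]$. In the AAM, $\epsilon_j=W\cos2\pi y_j$ with $y_j=y_0+jq$, and the disorder average is over $y_0\in[0,1)$. We take $q$ Diophantine, i.e., $\|kq\|\ge c|k|^{-C}$ for integers $k\neq0$, where $\|\cdot\|$ denotes the distance to $\mathbb Z$. The inverse golden ratio is an example.

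Let $h$ be the single-particle Hamiltonian, with ordered eigenvalues $\omega_\alpha$ and real orthonormal eigenvectors $\phi_\alpha$. A many-body eigenstate is specified by signs $\eta_\alpha=\pm1$ (occupied or empty) with $\sum_\alpha\eta_\alpha=0$, and
\begin{equation}
2n_j-1=\sum_\alpha\phi_\alpha(j)^2\eta_\alpha .
\label{eq:nj}
\end{equation}
We draw it uniformly from the window
\begin{equation}
\Big|E-\frac{E_{\min}+E_{\max}}2\Big|=\frac12\Big|\sum_\alpha\omega_\alpha\eta_\alpha\Big|\le\kappa_L\Gamma .
\label{eq:window}
\end{equation}
Here $\Gamma$ is the standard deviation of the many-body spectrum and $\kappa_L\to\kappa\in(0,\infty]$. Reference~\cite{HOH} uses a fixed window around $\epsilon=1$, where $\epsilon=2(E-E_{\min})/(E_{\max}-E_{\min})$. This is the case $\kappa=\infty$.

The interacting model is
\begin{equation}
H=\sum_{i=1}^L\Big[-\frac J2(c_i^\dagger c_{i+1}+{\rm h.c.})+VS_i^zS_{i+1}^z+\epsilon_iS_i^z\Big],
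\label{eq:int}
\end{equation}
with $S_i^z=c_i^\dagger c_i-1/2$ and independent $\epsilon_i$ uniform in $[-W,W]$. Its levels at half filling are $E_1\le\dots\le E_D$, where $D=\binom{L}{L/2}$.

\section{Results for non-interacting models}

For $W<2J$, the answer is expressed through the Bloch functions of the infinite chain. Set $\lambda=W/2J$ and consider the dual operator
\begin{equation}
(\hat h_\theta v)_m=\lambda(v_{m+1}+v_{m-1})-2\cos2\pi(\theta+mq)\,v_m .
\end{equation}
For almost every $\theta$, it has a real orthonormal basis of localized eigenvectors $v$ \cite{Jito99}. We define
\begin{gather}
u(y)=\sum_mv_me^{2\pi imy},\qquad \langle\,\cdot\,\rangle=\int_0^1d\theta\sum_v v_0^2\,(\,\cdot\,),\label{eq:avg}\\
R(y)=\langle|u(y)|^4\rangle,\qquad b(y)=\frac{W\cos2\pi y}{\sqrt{2J^2+W^2/2}} .
\end{gather}
Thus $R$ is the fourth moment of the Bloch functions, averaged with the density of states. It is continuous and obeys $R\ge1$.

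\textbf{Theorem 1} (AAM). \emph{(i) Let $W<2J$ and fix any $y_0$. For a random site and eigenstate, $\sqrt L(2n_i-1)$ converges in distribution, together with its first absolute moment, to}
\begin{equation}
X=\sqrt{\tfrac32R(y)-1-b(y)^2}\;Z+b(y)Z_\kappa .
\label{eq:law}
\end{equation}
\emph{Here $y$ is uniform in $[0,1)$, $Z$ is standard normal, $Z_\kappa$ is standard normal conditioned on $|Z_\kappa|\le\kappa$, and the three are independent. Hence $\sqrt L\Delta$ has a finite positive limit, which for $\kappa=\infty$ is}
\begin{equation}
\lim_{L\to\infty}\sqrt L\,\Delta=\frac1{2\sqrt\pi}\int_0^1\sqrt{3R(y)-2}\;dy .
\label{eq:amp}
\end{equation}
\emph{(ii) For $W=2J$, $\Delta\to0$. (iii) For $W>2J$, $\liminf\Delta>0$.}

The exponent $1/2$ and the critical point found in Ref.~\cite{HOH} are therefore exact, and the metallic law has no logarithmic correction. For $\kappa=\infty$, the full distribution is a mixture of Gaussians whose variance depends on the local phase of the potential. The factor $3/2$ in Eq.~\eqref{eq:law} arises because the orbitals are standing waves. The two subtractions come from fixing the particle number and the energy.

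The main difficulty is that the spectrum is a Cantor set, while the ring has a defect where the potential fails to close. The orbitals are not exact Bloch waves, and about $\sqrt L$ localized ones would suffice to change the amplitude. We show that most orbitals are close to standing Bloch waves. We control the others through the bound
\begin{equation}
\phi_\alpha(j)^2\le\frac{C\ln L}{d_j},\qquad d_j=\min(j,L+1-j),
\label{eq:sup}
\end{equation}
which we prove for all but $O(\ln L)$ orbitals.

The 3AM behaves differently, because its band edges are localized at any disorder. To separate localized from extended states, we consider a cube $B$ of side $\ell$ and define
\begin{equation}
K_\ell=\ell^{-3}\,\overline{\Big[\sum_{i\in B}(2n_i-1)\Big]^2}.
\end{equation}
This is a real-space relative of the frozen fraction of a long-wavelength density modulation studied by Pal and Huse \cite{PalHuse}. Let $f_{\rm pp}=\overline{\sum_\psi\psi(0)^2}$, summed over the orthonormal eigenfunctions of the infinite lattice. Let $f_{\rm exp}$ be the part contributed by exponentially decaying $\psi$.

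\textbf{Theorem 2} (3AM). \emph{For every $W>0$, $\liminf\Delta>0$. Moreover, for $\kappa=\infty$,}
\begin{equation}
\liminf_{\ell\to\infty}\liminf_{L\to\infty}K_\ell\ge f_{\rm exp},\qquad \limsup_{L\to\infty}K_\ell\le f_{\rm pp}.
\end{equation}

The power laws seen in the 3AM are thus finite-size crossovers. By contrast, $1-K_\ell$ tends to zero when all states are exponentially localized, and it stays positive whenever there is continuous spectrum.

\section{Results for interacting models}

We begin with the bulk of the spectrum of Eq.~\eqref{eq:int}, which corresponds to infinite temperature.

\textbf{Theorem 3.} \emph{Let $V\ne0$ and $\delta>0$. For each $L$, choose any level index $a$, independent of the disorder, with $\delta\le a/D\le1-\delta$. If $\Delta$ is evaluated in the $a$th eigenstate alone, then}
\begin{equation}
\liminf_{L\to\infty}L\,\Delta\ \ge\ \frac{2|V|W}{6J^2+3V^2+4W^2}.
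\label{eq:floor}
\end{equation}
\emph{The same bound holds for the average over all eigenstates in any $L$-independent energy interval.}

For example, $\Delta\ge[2/13-o(1)]/L$ at $V=W=J$. The mean energy is $-V/4+O(1/L)$, so windows around it are covered. The exponential narrowing reported there \cite{Aramthottil} cannot persist in a window of fixed width.

The proof starts from the Hellmann-Feynman relation $n_i-1/2=\partial E_a/\partial\epsilon_i$. If all densities were exponentially close to $1/2$, the level would hardly depend on the potential. However, the potential changes the skewness of the spectrum, and this moves even the median level by an amount of order $L^{-1/2}$. To make this rigorous, we locate individual central levels to accuracy $L^{-2/3}$. Berry-Esseen bounds \cite{Cramer} cannot resolve energies below order one. We gain the extra precision by combining the disorder average with Lieb-Robinson bounds.

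We now turn to the usual target $\epsilon=1$. The ratios $E_{\min}/L$ and $E_{\max}/L$ converge almost surely to constants $e_{\min}<0<e_{\max}$. Infinite temperature corresponds to $\epsilon_\infty=2|e_{\min}|/(|e_{\min}|+e_{\max})$. Let $p_W(\beta)=\lim L^{-1}\ln{\rm Tr}\,e^{-\beta H}$, with the trace taken over all fillings.

\textbf{Theorem 4.} \emph{Sample eigenstates uniformly from a fixed closed interval of $\epsilon$ that does not contain $\epsilon_\infty$. Let $\beta\neq0$ be the inverse temperature at its edge closest to $\epsilon_\infty$. Then}
\begin{equation}
\liminf_{L\to\infty}\Delta\ \ge\ \frac{p_W(\beta)-p_0(\beta)}{|\beta|W}\ >\ 0 .
\label{eq:thermal}
\end{equation}
\emph{For $V=J$ and $W\le J$, one has $\epsilon_\infty>1.001$. Hence Eq.~\eqref{eq:thermal} applies to every window $|\epsilon-1|\le\delta$ with $0<\delta\le10^{-3}$.}

This proves that the background of Refs.~\cite{Luitz,Aramthottil} survives in the thermodynamic limit. The point $V=W=J$, $\epsilon=1$ is the one used in Ref.~\cite{HOH} to illustrate the delocalized phase. A scaling form $\Delta=g(L/\xi)$ with $g(\infty)=0$, of KT type or otherwise, therefore cannot hold asymptotically for these window averages.

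\section{Conclusions}

We determined the limiting density distribution of the Aubry-Andr\'e metal and proved that the occupation distance identifies the transition exactly. In the 3AM and in the interacting chain, $\Delta$ contains contributions unrelated to the transition. For the 3AM, block densities provide a remedy. For the interacting chain, tuning the target energy to infinite temperature still leaves at least a $1/L$ term. This favors density differences between neighboring eigenstates \cite{PalHuse} for finite-size scaling.

Our results concern half filling. They do not determine the exponent at $W=2J$, nor the existence or nature of the MBL transition. They apply to eigenstates selected by level index or from an energy window. The prescription of Ref.~\cite{HOH} for the interacting chain, which keeps the six levels nearest to a target, is not covered literally.

\appendix

\section{Metallic phase of the AAM}
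\label{app:A}

In all appendices, $c$ and $C$ are positive constants that depend only on fixed parameters. Here we set $J=1$. Let $\Sigma$ be the spectrum of the infinite chain. We use four known facts, valid for $\lambda<1$ and Diophantine $q$.

(F1) $\int d\theta\sum_v|v_0v_m|\le Ce^{-2\gamma|m|}$ for some $\gamma>0$ (Theorem 1.1 of Ref.~\cite{JK}).

(F2) The operators $h$ and $\hat h_\theta$ have the same integrated density of states $\mathcal N$, and $d\mathcal N$ has support $\Sigma$ \cite{AS}. The function $\mathcal N$ is H\"older continuous \cite{AJ}.

(F3) The $k$-step transfer matrices of $h$ obey $\|T_k(\omega,y)\|\le Ck^C$, uniformly for $\omega\in\Sigma$ and complex phases $|{\rm Im}\,y|\le c$ (Sec.~3 of Ref.~\cite{Avila}).

(F4) The bounded gaps of $\Sigma$ carry distinct integer labels $k$ and have lengths at most $Ce^{-c|k|}$ (Theorem 1.1 of Ref.~\cite{LYZZ}).

\subsection{Proof of Eq.~\eqref{eq:sup}}

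The direct sum of the ring and the two outer half-lines differs from the infinite chain by an operator of rank at most four. Each gap, including the two unbounded ones, thus contains at most four $\omega_\alpha$. By (F4), for any fixed $K$, only $O(\ln L)$ of the $\omega_\alpha$ lie farther than $L^{-K}$ from $\Sigma$. We call these orbitals exceptional.

Let $\phi$ be any other orbital. For $K$ large, the telescoping formula for a difference of matrix products extends (F3) to its energy, giving $\|T_k\|\le CL^C$ in the strip for all $k\le L$. Truncating the Fourier series of $T_k(y)$ at order $r=C\ln L$ then causes an error at most $L^{-2}$. Now
\begin{equation}
\phi(i+k)=(1,0)\,T_k(y_i)\,\big(\phi(i),\phi(i-1)\big)^T .
\end{equation}
Hence every segment $(\phi(i+k))_{0\le k<\ell}$ inside $[1,L]$ lies, up to $O(L^{-2})$ in each entry, in a subspace of $\mathbb C^\ell$ that does not depend on $i$. This subspace is spanned by the Fourier coefficients of the first row of $T_k$, viewed as functions of $k$, so its dimension is at most $4r+2$.

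Its orthogonal projector has some diagonal entry, say at $k_0$, not exceeding $(4r+2)/\ell$. All its vectors $f$ therefore satisfy $|f(k_0)|^2\le(4r+2)\|f\|^2/\ell$. (This step is borrowed from the theory of exponential sums \cite{BE}.) Choosing $\ell=d_j$ and $i=j-k_0$ gives Eq.~\eqref{eq:sup}.

\subsection{Bloch waves}

We regard Eq.~\eqref{eq:avg} as a probability measure on pairs $(\theta,v)$. By (F2), the eigenvalue $\omega$ of $v$ has the law $d\mathcal N$. By (F1), $A=\sum_me^{\gamma|m|}v_m^2$ has a finite mean. Splitting the sum at $|m|=C\ln(2A)$ gives
\begin{equation}
\sup_y|u(y)|^2\le\|v\|_1^2\le C\ln(2A).
\label{eq:l1}
\end{equation}
Thus $\langle\|v\|_1^4\rangle<\infty$, and $R$ is continuous. Translation covariance and completeness give $\langle\sum_kv_kv_{k+m}\rangle=\int d\theta\sum_vv_0v_m=\delta_{m0}$. Hence $\langle|u(y)|^2\rangle=1$ and $R\ge1$.

The Bloch wave $\psi_j=e^{2\pi ij\theta}u(y_j)$ solves $h\psi=\omega\psi$ on $\mathbb Z$. For $M\ge2$, call $(\theta,v)$ $M$-good if $A\le M$ and $\|2\theta+mq\|\ge1/[M(1+m^2)]$ for all $m$. Since $\theta$ is uniform, this fails with probability at most $C/M$. For an $M$-good pair, summing geometric series over any interval of sites yields
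\begin{equation}
\Big|\sum_j(|\psi_j|^2-1)\Big|+\Big|\sum_j\psi_j^2\Big|\le M^C .
\label{eq:sums}
\end{equation}

The current $I={\rm Im}(\psi_j^*\psi_{j+1})$ is independent of $j$, and by continuity also of $y_0$. To bound it from below, pick a site $j_0$ with $|\psi_{j_0}|^2\ge1/2$ and rotate the phase of $\psi$ so that $\psi_{j_0}>0$. The solution ${\rm Im}\,\psi$ has initial data $(0,I/\psi_{j_0})$, so (F3) gives $|{\rm Im}\,\psi_{j_0+k}|\le C|I|k^C$. On the other hand, Eq.~\eqref{eq:sums} gives $2\sum({\rm Im}\,\psi_j)^2\ge\ell-M^C$ on any $\ell$ consecutive sites. Taking $\ell=\lceil2M^C\rceil$, we find $|I|\ge M^{-C}$.

It follows that $|u|\ge|I|/\|v\|_1\ge M^{-C}$, while $|u'|\le M^C$. Thus $\arg u(y)=2\pi ky+g(y)$, with an integer $k$, a continuous periodic $g$, and $|k|,|g|\le M^C$. The angle from $\psi_j$ to $\psi_{j+1}$, taken in $(-\pi,\pi)$, has the sign of $I$ and depends continuously on $y_j$. It therefore equals $\vartheta+g(y_{j+1})-g(y_j)$, with a constant $\vartheta\equiv2\pi(\theta+kq)$ modulo $2\pi$.

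Every real solution then changes sign $L|\vartheta|/\pi+O(M^C)$ times on $L$ sites. Sturm's theorem and interlacing give
\begin{gather}
\#\{\alpha:\omega_\alpha\le\omega\}=L\mathcal N(\omega)+O(M^C),\label{eq:count}\\
\mathcal N(\omega)=|\vartheta|/\pi\equiv\pm2(\theta+kq)\pmod 1 .\label{eq:rot}
\end{gather}
Equation~\eqref{eq:rot} is the known link between the dual phase and the rotation number \cite{JKach}, here with a bound on $k$.

\subsection{Matching orbitals to Bloch waves}

Set $M=\ln^3L$. To each pair assign the index $\alpha=\lceil L\mathcal N(\omega)\rceil$, which is uniform on $\{1,\dots,L\}$. For $M$-good pairs, Eq.~\eqref{eq:count} gives $|\omega-\omega_\alpha|\le\omega_{\alpha+r}-\omega_{\alpha-r}$ with $r\le M^C$. Out-of-range eigenvalues are set to $\pm4$. The right-hand side averages to $O(r/L)$.

Call a pair matched if it is $M$-good and $|\omega-\omega_\alpha|\le L^{-3/4}$. By Markov's inequality, unmatched pairs have probability at most $C/M$. Let $\mathcal R$ be the set of indices assigned to at least one matched pair. Then $L-|\mathcal R|\le CL/M$.

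For a matched pair, define complex numbers $t_j$ by $\phi_\alpha(j)={\rm Re}(t_j\psi_j)$ and $\phi_\alpha(j-1)={\rm Re}(t_j\psi_{j-1})$. The eigenvalue equation becomes
\begin{equation}
t_{j+1}-t_j=i\xi\big(|\psi_j|^2t_j+\psi_j^{*2}t_j^*\big),\qquad\xi=\frac{\omega_\alpha-\omega}{2I}.
\end{equation}
We remove the oscillating terms by setting
\begin{equation}
\tilde t_j=t_j-i\xi\sum_{1\le l<j}\big[(|\psi_l|^2-1)t_j+\psi_l^{*2}t_j^*\big].
\end{equation}
By Eq.~\eqref{eq:sums}, $\tilde t_j=t_j[1+O(\xi M^C)]$ and $\tilde t_{j+1}=e^{i\xi}\tilde t_j[1+O(\xi^2M^C)]$. Since $|\xi|\le L^{-3/4}M^C$, we obtain $t_j=t\,e^{i\xi j}[1+O(L^{-1/3})]$ on the whole ring, with a constant $t$.

Summation by parts gives $|\sum_je^{2i\xi j}\psi_j^2|\le M^C(1+L|\xi|)$. Normalization thus fixes $|t|^2=(2/L)[1+O(L^{-1/3})]$. Consequently,
\begin{equation}
\sqrt L\,\phi_\alpha(j)=\sqrt2\,{\rm Re}\,\tilde\psi_j+O(L^{-1/4}),
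\label{eq:standing}
\end{equation}
where $\tilde\psi_j=e^{i\arg t+i\xi j}\psi_j$. By Eq.~\eqref{eq:l1}, $L\phi_\alpha(j)^2\le C\ln M$ for every $\alpha\in\mathcal R$.

Now consider
\begin{equation}
Q_j=L\sum_{\alpha\in\mathcal R}\phi_\alpha(j)^4=\big\langle 1_{\alpha\in\mathcal R}\,L^2\phi_\alpha(j)^4\big\rangle .
\end{equation}
Restricting the average to matched pairs, denoted $\langle\cdot\rangle'$, costs $O(\ln^2M/M)$. Equation~\eqref{eq:standing} then gives, uniformly in $j$,
\begin{equation}
Q_j=\tfrac32R(y_j)+{\rm Re}\big\langle2|\psi_j|^2\tilde\psi_j^2+\tfrac12\tilde\psi_j^4\big\rangle'+o(1).
\end{equation}
Expanding $u$ in its Fourier series writes the bracket as a sum, over $p=2,4$ and $m\in\mathbb Z$, of terms
\begin{equation}
e^{2\pi imy_j}\big\langle f_{pm}\,e^{ijp(2\pi\theta+\xi)}\big\rangle' .
\end{equation}
The moduli $|f_{pm}|$ do not depend on $L$, and $\sum_m|f_{pm}|\le2\|v\|_1^4$.

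The mean square of one such term over $j$ is an average over two independent pairs. It contains the factor $L^{-1}\sum_je^{ijp[2\pi(\theta_1-\theta_2)+\xi_1-\xi_2]}$. This factor tends to zero almost surely, because $\xi\to0$ uniformly on matched pairs. Dominated convergence, applied first to each term and then to the sum over $m$, yields
\begin{equation}
\frac1L\sum_j\big[Q_j-\tfrac32R(y_j)\big]^2\to0 .
\label{eq:Q}
\end{equation}

\subsection{Many-body eigenstates}

Let $\mathbb E$ be the uniform average over all half-filled configurations. For real $x_\alpha$ with arithmetic mean $x_{\rm av}$,
\begin{equation}
\mathbb E\Big(\sum_\alpha x_\alpha\eta_\alpha\Big)^2=\frac{\Omega}{\Omega-1}\sum_\alpha(x_\alpha-x_{\rm av})^2 .
\label{eq:var}
\end{equation}
If this variance converges and $\max|x_\alpha|\to0$, the sum is asymptotically normal \cite{Hajek}. In particular, $Y=\sum\omega_\alpha\eta_\alpha/2\Gamma$ is asymptotically standard normal. The window \eqref{eq:window} therefore has probability bounded away from zero.

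We split $\sqrt L(2n_j-1)$, given by Eq.~\eqref{eq:nj}, into three parts. The exceptional orbitals outside $\mathcal R$ contribute $O(\ln L/\sqrt L)$ to its site-averaged absolute value. By Eqs.~\eqref{eq:sup} and \eqref{eq:var}, the other orbitals outside $\mathcal R$ contribute at most
\begin{equation}
\frac CL\sum_j\Big[\frac{L\ln L}{d_j}\sum_{\alpha\notin\mathcal R}\phi_\alpha(j)^2\Big]^{1/2}\le\frac{C\ln L}{\sqrt M}\to0 ,
\end{equation}
where we used the Cauchy-Schwarz inequality.

There remains $X_j=\sqrt L\sum_{\mathcal R}\phi_\alpha(j)^2\eta_\alpha$, whose coefficients tend to zero uniformly. For all but $o(L)$ sites, $\sum_{\alpha\notin\mathcal R}\phi_\alpha(j)^2=o(1)$ and, by Eq.~\eqref{eq:Q}, $Q_j=\frac32R(y_j)+o(1)$. We also have $\sum_\alpha\phi_\alpha(j)^2\omega_\alpha=\epsilon_j$, $\omega_{\rm av}\to0$, and $4\Gamma^2/L\to2+W^2/2$. At these sites,
\begin{equation}
\mathbb EX_j^2=\tfrac32R(y_j)-1+o(1),\quad \mathbb EX_jY=b(y_j)+o(1).
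\end{equation}
Applying the central limit theorem to linear combinations shows that $(X_j,Y)$ is asymptotically jointly normal. Conditioning on $|Y|\le\kappa_L$ and using the equidistribution of $y_j$ gives Eq.~\eqref{eq:law}. The site average of $\mathbb EX_j^2$ is bounded by Eq.~\eqref{eq:Q}, so the first absolute moments converge too. This proves Theorem 1(i).

\section{Critical point and localized states}
\label{app:B}

Let $m_j=\max_\alpha\phi_\alpha(j)^2$, and let $\mathbb E_\kappa$ be the average over the window. In both noninteracting models,
\begin{equation}
\tfrac14m_j-o(1)\le\mathbb E_\kappa|n_j-\tfrac12|\le C\sqrt{m_j}.
\label{eq:two}
\end{equation}
The upper bound follows from Eq.~\eqref{eq:var}. For the lower bound, exchange the occupation of the maximizing orbital with that of a uniformly chosen orbital. This preserves the uniform measure and changes $n_j$ in absolute value by at least $m_j/2-1/\Omega$ on average. It changes $Y$ by $O(\Omega^{-1/2})$, so the state leaves the window with probability $o(1)$. The triangle inequality gives the claim.

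At $W=2J$, the infinite Aubry-Andr\'e chain has no eigenvalues \cite{Jito21}. Fix the phase $y_j$ and let $d_j\to\infty$. The spectral measure of the ring at site $j$ converges weakly to that of the infinite chain, because each moment eventually agrees. Its largest atom, and hence $m_j$, tends to zero. Averaging Eq.~\eqref{eq:two} over the phase proves Theorem 1(ii).

To prove positivity, we use two properties.

(a) With positive probability, the infinite system has a normalized eigenfunction with $\psi(j)^2\ge c$ and $|\psi(i)|\le Ce^{-c|i-j|}$.

(b) For some fixed $K$ and $k_0$, with probability tending to one, no interval of length $L^{-K}$ contains more than $k_0$ of the $\omega_\alpha$.

Take $j$ at distance at least $L/4$ from the boundary. The truncated $\psi$ solves the finite-volume equation up to an error $Ce^{-cL}$. By (b), it lies within $o(1)$ of the span of at most $k_0$ orbitals, as in Ref.~\cite{KM}. Thus $m_j\ge c/k_0-o(1)$, and Eq.~\eqref{eq:two} gives $\liminf\Delta>0$.

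For the AAM with $W>2J$, the infinite chain is $-(W/2)\hat h_\theta$ with $\lambda=2J/W$ and $\theta=y_0$. We may therefore work with $\hat h_\theta$, and (a) follows from (F1).

For (b), take $M=L^2$. Sum $v_j^2$ over all $1\le j\le L$ and all $v$ such that the shifted pair $(\theta+jq,v_{j+\cdot})$ is not $M$-good. This sum has mean at most $CL/M$, so it is below one with probability $1-O(1/L)$. Any $v$ that occurs in a good shifted pair obeys Eq.~\eqref{eq:rot} with $|k|\le L^C$.

Let $\mathcal J$ be any interval of length $3L^{-K}$, with $K$ large. By H\"older continuity and the Diophantine condition, at most one such $k$ for each sign can occur in $\mathcal J$. Eigenvalues are simple, and $\mathcal N$ takes each value at most twice on $\Sigma$. So at most four such $v$ have their energy in $\mathcal J$, and the spectral projector satisfies ${\rm tr}(1_{[1,L]}P_{\mathcal J})\le5$.

Suppose the ring has $k'$ eigenvalues in the middle third of $\mathcal J$. The span of their eigenvectors contains $k'-2$ orthonormal vectors $f$ that vanish at sites $1$ and $L$. The ring and the infinite chain act identically on these, so $\|(1-P_{\mathcal J})f\|\le1/3$. Hence $\frac89(k'-2)\le5$. This proves (b) and Theorem 1(iii).

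For the 3AM, (a) is band-edge localization, which holds for every $W>0$ \cite{AW}. Minami's estimate \cite{Minami,AW} bounds the probability of two eigenvalues in an interval $\mathcal J$ by $C(\Omega|\mathcal J|)^2$. A union bound gives (b) with $K=8$ and $k_0=1$. This proves the first part of Theorem 2.

For the second part, put $\pi_\alpha=\|1_B\phi_\alpha\|^2$. By Eq.~\eqref{eq:var}, $\ell^3K_\ell=\overline{\sum_\alpha\pi_\alpha^2}+o(1)$. Since $k_0=1$, each exponentially decaying $\psi$ is a limit of orbitals. Fatou's lemma and translation invariance give
\begin{equation}
\liminf_{L\to\infty}K_\ell\ge\ell^{-3}\sum_{i\in B}\overline{\sum_\psi\psi(0)^2\|1_{B-i}\psi\|^2},
\end{equation}
with the sum restricted to such $\psi$. The right-hand side tends to $f_{\rm exp}$ as $\ell\to\infty$.

Conversely, $\sum_\alpha\pi_\alpha\delta_{\omega_\alpha}$ converges weakly to the sum $\nu$ of the infinite-volume spectral measures of the sites in $B$. Terms with $\pi_\alpha\le\delta$ contribute at most $\delta\ell^3$ to $\sum\pi_\alpha^2$. The other terms are bounded in number, so any limit of their total weight is carried by atoms of $\nu$. These atoms have mean total weight $\ell^3f_{\rm pp}$. Using $\pi_\alpha^2\le\pi_\alpha$ and letting $\delta\to0$ completes the proof.

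\section{Interacting fermions at infinite temperature}
\label{app:C}

We use the spin representation of Eq.~\eqref{eq:int}, with the boundary sign fixed by the half-filled sector. Let $\tau=2^{-L}{\rm Tr}$, $S=\sum_iS_i^z$, and $U=e^{itH+i\varphi S}$. The level distribution $F(E)=\#\{a:E_a\le E\}/D$ has the characteristic function
\begin{equation}
\hat F(t)=\frac{2^L}{D}\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,\tau(U),\qquad\frac{2^L}D=O(\sqrt L).
\label{eq:cf}
\end{equation}
We call a quantity negligible if it is $O(L^{-K})$ for every $K$.

\subsection{Decay of the characteristic function}

Choose $m=\lfloor L/\ell\rfloor$ disjoint blocks of length $\ell=\lceil C|t|+\ln^2L\rceil$. Let $X_b$ flip the central spin of block $b$, and let $X_A=\prod_{b\in A}X_b$. The map $U\mapsto2^{-m}\sum_AX_AUX_A$ preserves the trace and is an orthogonal projection for the Hilbert-Schmidt product. Therefore
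\begin{equation}
|\tau(U)|^2\le2^{-m}\sum_A\tau(U^\dagger X_AUX_A).
\end{equation}
By the Lieb-Robinson bound \cite{LR}, $U^\dagger X_bU$ may be computed with the block Hamiltonian $H_b$, up to a negligible error in norm. The trace then factorizes. Up to a negligible term,
\begin{equation}
|\tau(U)|^2\le\prod_{b=1}^m\frac{1+{\rm Re}(e^{-i\varphi}C_b)}2,
\label{eq:prod}
\end{equation}
where $C_b=2\tau(e^{-itH_b}S^+e^{itH_b}S^-)$ refers to the central spin and $|C_b|\le1$.

The $C_b$ are independent. Adding a constant $x$ to all fields in a block multiplies $C_b$ by $e^{-ixt}$, because $H_b$ conserves the particle number. The cube $[-W,W-W/\ell]^\ell$ has probability at least $1/2$, and its translates by $x\in[0,W/\ell]$ stay inside $[-W,W]^\ell$. Integrating over these translates and averaging over $x$ gives
\begin{equation}
\overline{1-{\rm Re}(e^{-i\varphi}C_b)}\ge\frac12\Big[1-\Big|\frac{\sin(tW/2\ell)}{tW/2\ell}\Big|\Big]\ge\frac{ct^2}{\ell^2}.
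\end{equation}
The mean of the product in Eq.~\eqref{eq:prod} is thus at most $\exp(-cLt^2/\ell^3)$. It follows that $\overline{|\hat F(t)|}$ is negligible, uniformly for $L^{-0.49}\le|t|\le L^{2/3}$.

For $|t|\le L^{-0.49}$, we have $C_b=1+O(t)$ for any bounded fields. If also $L^{-0.48}\le|\varphi|\le\pi$, the product is at most $e^{-cm\varphi^2}$, so $\tau(U)$ is negligible.

\subsection{Position of individual levels}

For $|t|\le L^{-0.49}$, replace $\epsilon_i$ by $\tilde\epsilon_i=\epsilon_i-\epsilon_{\rm av}$. This does not change $H$ at half filling. Direct evaluation gives $\tau(H)=\tau(HS)=0$, $\tau(S^2)=L/4$, $\tau(HS^2)=VL/8$, and
\begin{align}
\sigma^2&=\tau(H^2)=\frac{L(2J^2+V^2)}{16}+\frac14\sum_i\tilde\epsilon_i^2,\\
\mu_3&=\tau(H^3)=\tau(H_0^3)+\frac{3V}8\sum_i\tilde\epsilon_i\tilde\epsilon_{i+1}.
\end{align}
Here $H_0$ is the clean Hamiltonian, and $\tau(H_0^3)=O(L)$.

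By the high-temperature cluster expansion \cite{NR}, $\ln\tau(U)$ is analytic and $O(L)$ in a fixed complex neighborhood of $t=\varphi=0$, uniformly in the fields. Its quadratic part is $-\sigma^2t^2/2-L\varphi^2/8$. Denote its cubic and quartic parts by $P_3=-\frac i6\tau[(tH+\varphi S)^3]$ and $P_4$.

For $|\varphi|\le L^{-0.48}$, $\tau(U)$ equals the Gaussian times $1+P_3+P_4+P_3^2/2$ plus a remainder. The remainder is bounded by the Gaussian times $L^{-3/2}$ times a fixed polynomial in $\sqrt L|t|$ and $\sqrt L|\varphi|$. Integrating over $\varphi$ and dividing by the value at $t=0$, we find
\begin{equation}
\hat F(t)=e^{-\sigma^2t^2/2}\Big[1-\frac{iVt}4-\frac{i\mu_3t^3}6+\frac{p(\sigma t)}L\Big]+O(L^{-3/2}).
\label{eq:edge}
\end{equation}
The polynomial $p$ is real and even, has bounded coefficients, and vanishes at zero. The explicit term is the characteristic function of
\begin{equation}
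F_1(E)=\Phi(\zeta)-\Phi'(\zeta)\Big[-\frac V{4\sigma}+\frac{\mu_3(\zeta^2-1)}{6\sigma^3}+\frac{\tilde p(\zeta)}L\Big],
\end{equation}
where $\zeta=E/\sigma$, $\Phi$ is the normal distribution function, and $\tilde p$ is an odd polynomial with bounded coefficients.

Esseen's inequality \cite{Feller} states that
\begin{equation}
\sup|F-F_1|\le C\int_{-T}^T\frac{|\hat F-\hat F_1|}{|t|}dt+\frac CT\sup|F_1'| .
\end{equation}
We take $T=L^{2/3}$. For $|t|\le L^{-3}$ we use $|\hat F-\hat F_1|\le CL|t|$, and up to $L^{-0.49}$ we use Eq.~\eqref{eq:edge}. Beyond that, we use the previous subsection and Markov's inequality. Outside an event of negligible probability, this gives $\sup|F-F_1|\le CL^{-7/6}$.

Let $z=\Phi^{-1}(a/D)$, which is bounded. Then $F_1(E_a)=\Phi(z)+O(L^{-7/6})$. When this relation is solved for $\zeta$, the term of order $1/L$ is odd in $z$. Hence
\begin{equation}
E_a=\sigma z-\frac V4+\frac{\mu_3(z^2-1)}{6\sigma^2}+O\Big(\frac{|z|}{\sqrt L}+L^{-2/3}\Big).
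\label{eq:rigid}
\end{equation}
Since $|E_a|\le CL$ always, the error bound also holds in root mean square.

Define $A_1=\sum_i(\epsilon_i^2-W^2/3)$, $A_2=\sum_i\epsilon_i\epsilon_{i+1}$, and $s^2=(6J^2+3V^2+4W^2)/48$. Each moment of $A_1/\sqrt L$, $A_2/\sqrt L$ and $L\epsilon_{\rm av}^2$ is bounded. Linearizing Eq.~\eqref{eq:rigid} gives
\begin{equation}
E_a=\mathcal E+\Big(\frac z{8s\sqrt L}+\frac{k}L\Big)A_1+\frac{V(z^2-1)}{16s^2L}A_2+\rho .
\label{eq:lin}
\end{equation}
Here $\mathcal E$ and $k=O(1)$ are deterministic, and the root mean square of $\rho$ is $O(|z|L^{-1/2}+L^{-2/3})$.

\subsection{From levels to densities}

The discriminant of $H$ is a polynomial in the fields that is nonzero for large generic fields. The spectrum is therefore almost surely simple, and $n_i-1/2=\partial E_a/\partial\epsilon_i$. Let $f_i$ be functions of the fields with $|f_i|\le1$, smooth in $\epsilon_i$ and vanishing at $\epsilon_i=\pm W$. Since $E_a$ is Lipschitz, integration by parts gives
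\begin{equation}
L\Delta\ge\Big|\sum_i\overline{f_i\frac{\partial E_a}{\partial\epsilon_i}}\Big|=|\overline{GE_a}|,\qquad G=-\sum_i\frac{\partial f_i}{\partial\epsilon_i}.
\end{equation}
For both choices below, $\overline G=0$ and $\overline{G^2}=O(L)$.

First take $f_i=\epsilon_i(W^2-\epsilon_i^2)/W^3$, so that $G=3A_1/W^3$. Since $\overline{A_1A_2}=0$, Eq.~\eqref{eq:lin} gives $L\Delta\ge c|z|\sqrt L-C$. This proves Eq.~\eqref{eq:floor} when $|z|\ge L^{-1/4}$.

For $|z|<L^{-1/4}$, take $f_i=\chi(\epsilon_i)\,{\rm sgn}(\epsilon_{i-1}+\epsilon_{i+1})$, where $\chi$ is smooth and even, $0\le\chi\le1$, and $\chi(\pm W)=0$. Then $\overline{GA_1}=0$, $\overline{G\rho}=o(1)$, and
\begin{equation}
\overline{GA_2}=L\,\overline\chi\;\overline{|\epsilon_{i-1}+\epsilon_{i+1}|}=\tfrac23WL\,\overline\chi .
\end{equation}
Thus $L\Delta\ge\overline\chi\,|V|W/24s^2-o(1)$. Letting $\overline\chi\to1$ after $L\to\infty$ gives Eq.~\eqref{eq:floor}.

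Finally, consider a fixed energy interval. Outside an event of negligible probability, Eq.~\eqref{eq:rigid} and Hoeffding's inequality give $E_a=s\sqrt Lz+c_L+o(1)$, uniformly for bounded $\sqrt Lz$, with $c_L$ deterministic and bounded. The levels in the interval then include a deterministic set of indices that makes up a fraction $1-o(1)$ of them. Our bound is uniform over these indices, which completes the proof of Theorem 3.

\section{Interacting fermions at finite temperature}
\label{app:D}

We treat windows below $\epsilon_\infty$. The other case follows from $H\to-H$. The energy per site at the upper edge converges to some $e\in(e_{\min},0)$. By the standard equivalence of ensembles \cite{Ruelle}, almost surely
\begin{equation}
\frac1L\ln\#\{a:E_a\le eL\}\to\mathcal S(e)=\min_{\beta\ge0}[\beta e+p_W(\beta)].
\label{eq:entropy}
\end{equation}
Neither the disorder nor the constraint $S=0$ affects the usual argument. Cutting the chain into blocks of length $\ell$ changes $H$ by $O(L/\ell)$ in norm. In the Gibbs state of the cut chain, the energy, $S$, and the logarithm of the weight are sums of independent terms. The terms of $S$ have mean zero, because the disorder is symmetric. The law of large numbers gives the required number of product eigenstates with $S=o(L)$. Changing $o(L)$ blocks restores $S=0$, and one then lets $\ell\to\infty$.

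Let $\beta$ be a minimizer in Eq.~\eqref{eq:entropy}. It is finite because $e>e_{\min}$, and positive because $e<0=p_W'(0)$. Thus $\mathcal S(e')<\mathcal S(e)$ for $e'<e$, and the window contains $e^{L\mathcal S(e)+o(L)}$ levels.

An eigenstate in the window with $\sum_i|n_i-1/2|\le\gamma L$ has an expectation value of $H_0$ at most $[e+W\gamma+o(1)]L$. By Peierls' inequality, the number of such states is at most
\begin{multline}
e^{\beta(e+W\gamma)L+o(L)}\,{\rm Tr}\,e^{-\beta H_0}\\
=e^{L[\mathcal S(e)+\beta W\gamma-p_W(\beta)+p_0(\beta)]+o(L)} .
\end{multline}
They form an exponentially small fraction whenever $\beta W\gamma<p_W-p_0$. This proves the first inequality in Eq.~\eqref{eq:thermal}.

To see that $p_W>p_0$, scale the fields by $x\in[0,1]$. Integration by parts gives
\begin{equation}
\frac d{dx}\overline{\ln{\rm Tr}\,e^{-\beta H}}=\frac{x\beta^2}2\sum_i\overline{(W^2-\epsilon_i^2)\,b_i},
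\end{equation}
where $b_i$ is the connected Duhamel two-point function of $S_i^z$. The Falk-Bruch inequality \cite{DLS} bounds the thermal variance of $S_i^z$ by $b_i+\frac12\sqrt{b_ic_i}$, where $c_i=\beta\|[S_i^z,[H,S_i^z]]\|\le C\beta$. Removing the terms of $H$ that act on site $i$ and using Peierls' inequality shows that both values of $S_i^z$ have thermal probability at least $\frac12e^{-C\beta}$. The variance, and hence $b_i$, is therefore bounded below uniformly. This proves $p_W>p_0$.

It remains to bound $\epsilon_\infty$ for $V=J=1$ and $W\le1$. Up to a sublattice rotation and one boundary bond, $H_0$ is the Heisenberg antiferromagnet. Its singlet ground state has $\langle S_i^z\rangle=0$ and energy per site $1/4-\ln2$ in the limit \cite{YY}. Hence $|e_{\min}|\ge\ln2-1/4>0.4431$.

For $e_{\max}$, write $H$ as a sum of bond terms $\mathbf S_1\cdot\mathbf S_2+(\epsilon_1S_1^z+\epsilon_2S_2^z)/2$. With $x_\pm=\epsilon_1\pm\epsilon_2$, the largest eigenvalue of such a term is
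\begin{multline}
\tfrac14+\tfrac14\max\Big(|x_+|,\sqrt{4+x_-^2}-2\Big)\\
\le\tfrac14+\tfrac14|x_+|+\tfrac14\max\big(0,\tfrac14x_-^2-|x_+|\big).
\end{multline}
We have $\overline{|x_+|}=2W/3$ and $|x_-|\le2W$, and the joint density of $x_\pm$ is at most $1/8W^2$. Averaging gives
\begin{equation}
e_{\max}\le\frac14+\frac W6+\frac{W^3}{40}\le\frac{53}{120}<0.4417 .
\end{equation}
Therefore $\epsilon_\infty>0.8862/0.8848>1.001$, which completes the proof of Theorem 4.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{AA} S. Aubry and G. Andr\'e, Ann. Israel Phys. Soc. \textbf{3}, 133 (1980).
\bibitem{Basko} D. M. Basko, I. L. Aleiner, and B. L. Altshuler, Ann. Phys. \textbf{321}, 1126 (2006).
\bibitem{Roati} G. Roati \emph{et al.}, Nature \textbf{453}, 895 (2008).
\bibitem{Schreiber} M. Schreiber \emph{et al.}, Science \textbf{349}, 842 (2015).
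\bibitem{Sierant} P. Sierant, M. Lewenstein, A. Scardicchio, L. Vidmar, and J. Zakrzewski, Rep. Prog. Phys. \textbf{88}, 026502 (2025).
\bibitem{Huveneers} F. Huveneers, arXiv:2609.39462.
\bibitem{Hopjan20} M. Hopjan and F. Heidrich-Meisner, Phys. Rev. A \textbf{101}, 063617 (2020).
\bibitem{HOH} M. Hopjan, G. Orso, and F. Heidrich-Meisner, arXiv:2105.10584.
\bibitem{Lydzba23} P. {\L}yd\.zba, M. Mierzejewski, M. Rigol, and L. Vidmar, arXiv:2210.00016.
\bibitem{Lydzba24} P. {\L}yd\.zba \emph{et al.}, arXiv:2404.02199.
\bibitem{WangZhou} Z. Wang and Q. Zhou, arXiv:2610.18259.
\bibitem{Li} X. Li, J. H. Pixley, D.-L. Deng, S. Ganeshan, and S. Das Sarma, Phys. Rev. B \textbf{93}, 184204 (2016).
\bibitem{HV} M. Hopjan and L. Vidmar, Phys. Rev. Lett. \textbf{131}, 060404 (2023).
\bibitem{Luitz} D. J. Luitz, Phys. Rev. B \textbf{93}, 134201 (2016).
\bibitem{Aramthottil} A. S. Aramthottil, A. Emami Kopaei, P. Sierant, L. Vidmar, and J. Zakrzewski, arXiv:2507.16567.
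\bibitem{Huang} Y. Huang, arXiv:2009.05095.
\bibitem{Jito99} S. Jitomirskaya, Ann. Math. \textbf{150}, 1159 (1999).
\bibitem{PalHuse} A. Pal and D. A. Huse, Phys. Rev. B \textbf{82}, 174411 (2010).
\bibitem{Cramer} M. Cramer, F. G. S. L. Brand\~ao, M. Gu\c{t}\u{a}, \'A. M. Alhambra, and M. Scandi, arXiv:2605.03829.
\bibitem{JK} S. Jitomirskaya and H. Kr\"uger, Commun. Math. Phys. \textbf{322}, 877 (2013).
\bibitem{AS} J. Avron and B. Simon, Duke Math. J. \textbf{50}, 369 (1983).
\bibitem{AJ} A. Avila and S. Jitomirskaya, J. Eur. Math. Soc. \textbf{12}, 93 (2010).
\bibitem{Avila} A. Avila, arXiv:0810.2965.
\bibitem{LYZZ} M. Leguil, J. You, Z. Zhao, and Q. Zhou, arXiv:1712.04700.
\bibitem{BE} P. Borwein and T. Erd\'elyi, Math. Ann. \textbf{316}, 39 (2000).
\bibitem{JKach} S. Jitomirskaya and I. Kachkovskiy, Math. Res. Lett. \textbf{23}, 431 (2016).
\bibitem{Hajek} J. H\'ajek, Publ. Math. Inst. Hung. Acad. Sci. \textbf{5}, 361 (1960).
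\bibitem{Jito21} S. Jitomirskaya, Adv. Math. \textbf{392}, 107997 (2021).
\bibitem{KM} A. Klein and S. Molchanov, J. Stat. Phys. \textbf{122}, 95 (2006).
\bibitem{AW} M. Aizenman and S. Warzel, \emph{Random Operators} (American Mathematical Society, 2015).
\bibitem{Minami} N. Minami, Commun. Math. Phys. \textbf{177}, 709 (1996).
\bibitem{LR} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972).
\bibitem{NR} K. Neto\v{c}n\'y and F. Redig, J. Stat. Phys. \textbf{117}, 521 (2004).
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II (Wiley, 1971), Chap. XVI.
\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, 1969).
\bibitem{DLS} F. J. Dyson, E. H. Lieb, and B. Simon, J. Stat. Phys. \textbf{18}, 335 (1978).
\bibitem{YY} C. N. Yang and C. P. Yang, Phys. Rev. \textbf{150}, 327 (1966).
\end{thebibliography}

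\end{document}
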